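\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\md}{m_{\rm dyn}}
\newcommand{\Ein}{\operatorname{Ein}}
\begin{document}

\title{Euler-Heisenberg Lagrangian and Paraelectricity in Magnetized QED\\ beyond the Ladder Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the weak-coupling Euler-Heisenberg Lagrangian of QED with light or massless fermions in a strong magnetic field $H$, summing all leading logarithms. Crossed diagrams are as large as ladder diagrams, even in the gauge where they have been considered negligible, and they cancel the logarithmically enhanced part of the pairing. The dynamical mass is $\md=\sqrt{eH}\exp[-\pi(t_*+o(1))/\alpha]$, where $t_*$ is the blow-up time of a parameter-free flow equation. We prove that $1/2<t_*<5/2$ and that the chiral channel dominates the blow-up. This exponent replaces both the ladder value, of order $\alpha^{-1/2}$, and the accepted improved-rainbow value, of order $1/[\alpha\ln(1/\alpha)]$. For $N$ flavors with gap $M$, the longitudinal electric susceptibility is $(N\alpha eH/\pi M^2)[1/3+1/\ln(M^2/\md^2)]$. In the catalyzed regime it reaches $\exp[2\pi(t_*+o(1))/\alpha]$, exponentially above earlier estimates. It diverges in the strict chiral limit because of the axial anomaly.
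\end{abstract}
\maketitle

\section{Introduction}

Magnetic fields that exceed every other scale of a fermion system occur in magnetars, in heavy-ion collisions and in semimetals in the quantum limit \cite{review}. Such a field confines the fermions to the lowest Landau level (LLL), where they move in one space dimension. An arbitrarily weak attraction then produces a chiral condensate. This is the magnetic catalysis of chiral symmetry breaking (MC$\chi$SB).

In massless QED the ladder approximation gives $\ln(\sqrt{eH}/\md)\sim\alpha^{-1/2}$ \cite{GMS95}. Ferrer, de la Incera and Sanchez \cite{FIS1,FIS2} inserted the ladder propagator into the fermion determinant, obtained a non-perturbative Euler-Heisenberg Lagrangian, and found a large electric susceptibility along the field,
\begin{equation}\label{old}
\chi_E=\frac{\alpha\,eH}{3\pi\md^2},\qquad \md\simeq\sqrt{2eH}\,e^{-\sqrt{\pi/\alpha}} .
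\end{equation}
The size of this paraelectricity is set by $\md$.

The best available result for $\md$ is that of Gusynin, Miransky and Shovkovy \cite{GMS99}. They included photon screening, argued that vertex corrections are negligible in a special gauge, and found
\begin{equation}\label{GMS}
\ln\frac{\sqrt{eH}}{\md}\simeq\frac{\pi}{\alpha\ln(C_1/N\alpha)},\qquad C_1\simeq1.8 .
\end{equation}
The same exponent was later obtained by summing rainbow diagrams \cite{KM} and from a renormalization group restricted to the particle-antiparticle ladder \cite{HIO}.

For metals in the quantum limit, on the other hand, ladder and crossed diagrams are known to carry equal powers of the logarithm. Abrikosov and Brazovskii \cite{AB} set up the parquet equations that sum both, and Brazovskii identified an asymptotic ``moving pole'' solution. Yakovenko \cite{Yak} wrote the flow in the form used below and solved it numerically for a contact interaction, where crossed diagrams change the critical exponent by about $30\%$. Screened Coulomb interactions in a two-pocket semimetal \cite{PS} and general local interactions \cite{MPA} have also been treated numerically. To our knowledge the consequences for Eqs.~(\ref{old}) and (\ref{GMS}) have not been drawn.

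Here we show that for photon exchange the crossed diagrams change the dependence of the exponent on $\alpha$. We find the correct dependence, prove that the flow reaches the ladder-dominated pole, and use this to construct the Euler-Heisenberg Lagrangian with a condensate that responds to the electric field. The passage from QED to the flow equation, and from there to the Lagrangian, is a weak-coupling renormalization-group calculation with errors estimated by power counting. The statements about the flow equation itself are proved.

Section~\ref{mc} sums the leading logarithms. Section~\ref{eh} gives the dynamical mass and the Lagrangian, Sec.~\ref{para} the susceptibility, and Sec.~\ref{concl} our conclusions. Appendix~\ref{flowapp} contains the proofs. Appendix~\ref{twoloop} checks the result against the two-loop Schwinger-Dyson equation and locates the term missed in Ref.~\cite{GMS99}.

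\section{MC$\chi$SB in Massless QED Reexamined}\label{mc}

Consider $N$ flavors of current mass $m$ in a field along $x_3$, with $eH>0$. The parameters $m$ and $\alpha=e^2/4\pi$ are renormalized at $\sqrt{eH}$, and $\alpha\to0$ at fixed $N$. We write $k$ for Euclidean longitudinal momenta and $p$ for transverse ones, and set $eH=1$ in intermediate steps. The leading logarithms are the powers of
\begin{equation}
t=\frac{\alpha}{2\pi}\ln\frac{eH}{k^2}.
\end{equation}

An LLL fermion is a two-dimensional spinor $\psi=(R,L)$ with a flavor index and a guiding-center index. Its mass and anomalous magnetic moment enter through a single operator \cite{FIS2}. A photon of transverse momentum $p$ couples to it through $e^{-p^2/4}T_p$, where $T_p$ is a magnetic translation,
\begin{equation}\label{alg}
T_pT_{p'}=e^{-ip\wedge p'/2}\,T_{p+p'},\qquad p\wedge p'=p_1p_2'-p_2p_1' .
\end{equation}
The LLL loop gives this photon a mass $M_\gamma^2=2N\alpha/\pi$. The rainbow equation for the gap $M$ is then $M=m+tVM$, with $t$ taken at $k=M$ and \cite{GMS99,KM}
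\begin{equation}\label{V}
V=\int_0^\infty\frac{e^{-p^2/2}\,dp^2}{p^2+M_\gamma^2}\simeq\ln\frac{C_1}{N\alpha},\qquad C_1=\pi e^{-\gamma_E}.
\end{equation}
At $m=0$ this gives $t=1/V$, which is Eq.~(\ref{GMS}). The large logarithm in $V$ comes from $p^2\ll1$, where the $T_p$ nearly commute. We therefore divide the photons into soft and hard ones at $|p|=\lambda$, with $\lambda^2=\sqrt\alpha$.

If we neglect the commutators of soft vertices, the soft field is an Abelian two-dimensional gauge field, $A_a=\partial_a\beta+\epsilon_{ab}\partial_b\phi$. As in the Schwinger model \cite{Schw}, the rotation $\psi\to e^{ie\beta+e\gamma_5\phi}\psi$ removes it from the kinetic term, and the Jacobian is the photon mass term. The rotation does not change the vector currents, so it does not affect the coupling to hard photons. The field $\phi$ is now Gaussian, with propagator $1/[k^2(k^2+p^2+M_\gamma^2)]$, and couples to the fermions only through $m\bar\psi e^{2e\gamma_5\phi}\psi$. Hence \emph{soft photons cannot open a gap in the massless theory}. They multiply the running mass by
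\begin{equation}\label{soft}
e^{2e^2\langle\phi^2\rangle}
=\exp\left[\frac{\alpha}{2\pi}\int_{k^2}^{1}\frac{dq^2}{q^2}\int_0^{\lambda^2}\frac{dp^2}{q^2+p^2+M_\gamma^2}\right]
=\exp\left[t\ln\frac{\lambda^2}{M_\gamma^2}+o(1)\right].
\end{equation}
The rainbow approximation replaces this exponential by a geometric series, and that series produces the pole at $t=1/V$.

For $k\ll\lambda$, hard photon exchange is local in the longitudinal plane:
\begin{equation}\label{Sint}
S_{\rm int}=2\alpha\int d^2x\int\rho(d^2p)\,(R^\dagger T_pR)(L^\dagger T_{-p}L),
\qquad \rho_0(d^2p)=\frac{e^{-p^2/2}}{p^2}\frac{d^2p}{\pi}.
\end{equation}
The measure $\rho$ is a running coupling, whose initial value is $\rho_0$ restricted to $|p|>\lambda$. Longitudinal Lorentz invariance, magnetic translations and chirality conservation along each fermion line allow no other marginal four-fermion term.

Two one-loop diagrams renormalize $\rho$. Each has one $R$ and one $L$ propagator, and their longitudinal integrals are $\pm d\ln(1/k)/2\pi$. By Eq.~(\ref{alg}), the ladder diagram, which has the plus sign, carries
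\[
T_pT_{p'}\otimes T_{-p'}T_{-p}=T_{p+p'}\otimes T_{-p-p'},
\]
and the crossed diagram carries
\[
T_pT_{p'}\otimes T_{-p}T_{-p'}=e^{-ip\wedge p'}\,T_{p+p'}\otimes T_{-p-p'} .
\]
For any test function $\varphi$ we thus have
\begin{equation}\label{flow}
\frac{d}{dt}\int\varphi\,d\rho=\iint\varphi(p+p')\,[1-\cos(p\wedge p')]\,\rho(d^2p)\,\rho(d^2p').
\end{equation}
This is the parquet equation of Refs.~\cite{AB,Yak}. Its kernel vanishes quadratically when either momentum goes to zero. We can therefore let $\lambda\to0$ and write $\rho=\rho_0+\nu_t$, where $\nu_t$ has finite total weight $f(t)$ although $\rho_0$ does not. The resulting problem contains neither $\alpha$ nor $N$.

In the one-loop correction to the mass the vertices combine into $T_pT_{-p}=1$. The hard contribution to $d\ln m(k)/dt$ is therefore the total weight of $\rho$, namely $\ln(2/\lambda^2)-\gamma_E+f(t)$. On including Eq.~(\ref{soft}), $\lambda$ cancels:
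\begin{equation}\label{mass}
m(k)=m\left(\frac{C_1}{N\alpha}\right)^{t}\exp\left[\int_0^tf(t')\,dt'\right][1+o(1)].
\end{equation}

The omitted terms are the following.
\begin{itemize}
\item Commutators of soft vertices cost a factor $p^2$, as in Eq.~(\ref{flow}), and give $O(\lambda^2)$.
\item Screening of the hard photons gives $O(M_\gamma^2/\lambda^2)$.
\item Higher Landau levels produce no infrared logarithm and change the initial coupling at relative order $\alpha$.
\item The range $k>M_\gamma$, where retardation matters, occupies an interval $O(\alpha\ln\alpha)$ of $t$.
\item Each further loop in the flow costs a factor $\alpha$ times the weight of $\rho$.
\end{itemize}
All of them vanish as $\alpha\to0$ at any fixed $t$ at which $\nu_t$ and its moments are finite.

In Appendix~\ref{flowapp} we show that
\begin{equation}\label{series}
f(t)=\frac{\pi^2}{12}\,t+0.851\,t^2+\cdots
\end{equation}
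has positive coefficients, and that its radius of convergence $t_*$ satisfies
\begin{equation}\label{bounds}
\frac12<t_*<\frac52 .
\end{equation}
We also show that, as $t\to t_*$,
\begin{equation}\label{pole}
(t_*-t)f(t)\to1,\qquad \frac1{f^2}\iint\cos(p\wedge p')\,d\nu_t\,d\nu_t\to0,
\end{equation}
and that the fraction of $\nu_t$ in any bounded region tends to zero. The theory is thus weakly coupled for every fixed $t<t_*$. In particular nothing singular happens at $t=1/V$.

\section{Non-Perturbative Euler-Heisenberg Lagrangian beyond the Ladder Approximation}\label{eh}

We now add a weak constant electric field $E$ parallel to $H$. If the running mass reaches $m(k)=k\equiv M$ at a fixed $t<t_*$, the flow stops at weak coupling. The Lagrangian is then the one-loop determinant with mass $M$, up to corrections that vanish with $\alpha$.

For smaller $m$, including $m=0$, the flow enters the regime (\ref{pole}). There $f\gg V$, so soft photons are a correction of relative order $V/f$, and the crossed term of Eq.~(\ref{flow}) is negligible. The transform $v(x)=\int e^{ip\wedge x}d\nu_t$ is the coupling that drives a condensate of transverse wave vector $x$. Since $\nu_t$ is positive, $v$ is largest at $x=0$, and the uniform condensate forms first.

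Near $x=0$ the flow reduces to $\partial_tv=v^2$, whose solution is the moving pole $v\simeq1/(t_*-t+cx^2)$ \cite{AB,Yak}. The interaction is therefore spread over an area $p^2\sim f$, so each Landau orbit couples to a number of others of order $f$. Crossed diagrams are suppressed by their oscillating phases, and additional fermion loops by $1/f$. This is the large-$N$ limit of the chiral Gross-Neveu model \cite{GN}, with $f$ in the role of $N$. Mean-field theory is thus justified for the \emph{renormalized} interaction, although it fails for the bare one.

Choose a scale $k_0$ at which $g=\alpha f/2\pi$ is a small fixed number, so that $f\sim1/\alpha$. Decouple the interaction with a uniform field $\Phi=Me^{i\theta}$, which gives the fermions the mass $Me^{i\theta\gamma_5}$. The LLL has $eH/2\pi$ states per unit area and flavor, so at $E=0$
\begin{equation}\label{HS}
\mathcal L=-\frac{H^2}{2}+\frac{NeH}{8\pi^2}\left\{-\frac{|\Phi-m(k_0)|^2}{g}+M^2\left(\ln\frac{k_0^2}{M^2}+1\right)\right\}.
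\end{equation}
Up to a constant, this depends on $k_0$ only through
\begin{equation}
\md^2=k_0^2\,e^{-1/g},\qquad h=m(k_0)/g .
\end{equation}
Both are invariant under the flow $f'=f^2$, $d\ln m(k)/dt=f$, and $h$ is proportional to the current mass. At $h=0$ the ground state has $M=\md$. We have $\ln(eH/\md^2)=(2\pi/\alpha)(t+1/f)$, and $t+1/f\to t_*$. Hence
\begin{equation}\label{mdyn}
\boxed{\;\md=\sqrt{eH}\,\exp\left[-\frac{\pi}{\alpha}\,\bigl(t_*+o(1)\bigr)\right],\qquad \frac12<t_*<\frac52\;}
\end{equation}
The exponent is independent of $N$. It exceeds that of Eq.~(\ref{GMS}) by the factor $t_*\ln(C_1/N\alpha)$, which diverges as $\alpha\to0$.

At $E\neq0$ we remove $\theta$ from the fermion mass by a chiral rotation. The Jacobian contributes $\theta eE/2\pi$ for each two-dimensional fermion \cite{GW}. What remains is the LLL determinant with real mass $M$, whose proper-time form is given in Ref.~\cite{FIS2}. Dropping terms independent of $E$ and $\Phi$, apart from the Maxwell term, we obtain
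\begin{align}\label{L}
\mathcal L=\frac{E^2-H^2}{2}+\frac{NeH}{8\pi^2}\bigg\{&M^2\left(1-\ln\frac{M^2}{\md^2}\right)+2hM\cos\theta+2\theta eE\nonumber\\
&-\int_0^\infty\frac{ds}{s^2}\,e^{-sM^2}\left[eEs\cot(eEs)-1\right]\bigg\}.
\end{align}
We take $|eE|\ll M^2$ and neglect the exponentially small pair production. The Euler-Heisenberg Lagrangian is the value of Eq.~(\ref{L}) at its stationary point,
\begin{equation}\label{gap}
hM\sin\theta=eE,\qquad
M\ln\frac{M^2}{\md^2}=h\cos\theta+M\int_0^\infty\frac{ds}{s}\,e^{-sM^2}\left[eEs\cot(eEs)-1\right].
\end{equation}
The Lagrangian of Ref.~\cite{FIS2} corresponds to the second line of Eq.~(\ref{L}), with $M$ frozen at its ladder value.

\section{Paraelectricity}\label{para}

We define the susceptibility by $\mathcal L=\mathcal L_0+\frac12(1+\chi_E)E^2+\cdots$. At $E=0$, Eq.~(\ref{gap}) gives $\theta=0$ and $h=M\ln(M^2/\md^2)$. The shift of $M$ is $O(E^2)$, and by stationarity it does not affect $\chi_E$. The angle responds linearly, $\theta=eE/hM$, and adds $(eE)^2/hM$ to the braces in Eq.~(\ref{L}). The proper-time integral adds $(eE)^2/3M^2$. Therefore
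\begin{equation}\label{chi}
\boxed{\;\chi_E=\frac{N\alpha\,eH}{\pi M^2}\left[\frac13+\frac1{\ln(M^2/\md^2)}\right]\;}
\end{equation}
If $M$ corresponds to a fixed $t<t_*$, the second term is $O(\alpha)$ and Eq.~(\ref{chi}) reduces to the one-loop result with the physical mass. The formula thus holds to leading order in both cases of Sec.~\ref{eh}. It describes three regimes.

First, let $t=(\alpha/2\pi)\ln(eH/m^2)$ be fixed in $(0,t_*)$. Evaluating $t$ at $m$ instead of $M$ changes Eq.~(\ref{mass}) only by a factor $1+o(1)$, so
\begin{equation}\label{chi1}
\chi_E=\frac{N\alpha\,eH}{3\pi m^2}\left(\frac{N\alpha}{C_1}\right)^{2t}\exp\left[-2\int_0^tf(t')\,dt'\right][1+o(1)].
\end{equation}
This sums all leading logarithms and includes the prefactor.

Second, let $h$ be of order $\md$. Then $M$ is of order $\md$, and $m/M\to0$ by Eq.~(\ref{mass}), so the gap is almost entirely dynamical. Equations~(\ref{mdyn}) and (\ref{chi}) give
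\begin{equation}\label{chi2}
\chi_E=\exp\left[\frac{2\pi}{\alpha}\bigl(t_*+o(1)\bigr)\right].
\end{equation}
The exponent is independent of $H$ at fixed $\alpha$, as in Ref.~\cite{FIS2}, but it is parametrically larger:
\begin{center}
\begin{tabular}{lcc}
\hline
Approximation & Leading term of $\ln\chi_E$ & At $\alpha=1/137$, $N=1$\\
\hline
Ladder, Eq.~(\ref{old}) & $2\sqrt{\pi/\alpha}$ & $41$\\
Improved rainbow, Eq.~(\ref{GMS}) & $2\pi/[\alpha\ln(C_1/N\alpha)]$ & $157$\\
All leading logarithms & $2\pi t_*/\alpha$ & $>430$\\
\hline
\end{tabular}
\end{center}

Third, let $h\ll\md$. Then $\chi_E\simeq N\alpha\,eH/(\pi h\md)$, which diverges as $1/m$, and a static solution of Eq.~(\ref{gap}) exists only for $|eE|\lesssim h\md$. At $m=0$ any parallel electric field sets $\theta$ in motion, as the axial anomaly requires, and the vacuum conducts along $H$. The finite value (\ref{old}) arises only if $\theta$ is held fixed. The same mechanism is known for pinned charge-density waves \cite{LRA} and for the neutral pion in parallel fields \cite{CH}.

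\section{Conclusion}\label{concl}

The soft photons that dominate the rainbow gap equation of magnetized QED renormalize the mass multiplicatively and cannot generate it. The condensate is produced by photons with transverse momenta of order $\sqrt{eH}$, whose vertices do not commute. This leads to the dynamical mass (\ref{mdyn}), the Lagrangian (\ref{L}) and the susceptibility (\ref{chi}). Magnetic catalysis survives at arbitrarily weak coupling, with an exponentially smaller gap and an exponentially larger electric response than previously found.

We have characterized $t_*$ and bounded it, but have not evaluated it. That requires a numerical integration of Eq.~(\ref{flow}). The prefactor of $\md$, which may contain powers of $\alpha$, requires the next order of the expansion.

Lattice simulations of QED in a magnetic field \cite{SK} could test the result without reaching the chiral limit, because Eq.~(\ref{mass}) differs from the rainbow formula $M=m/(1-tV)$ already at order $t^2$. We also expect the cancellation to matter for mean-field estimates of Coulomb-driven gaps in weakly screened Dirac and Weyl semimetals.

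\appendix

\section{Solution of the flow equation with Coulomb initial data}\label{flowapp}

\subsection{Power series and elementary estimates}

Put $y=p^2/2$ and $w=1-\cos(p\wedge p')$, and write Eq.~(\ref{flow}) as $\partial_t\rho=B(\rho,\rho)$. The radial density of $\rho_0$ is $e^{-y}/y$. The solution is
\begin{equation}
\nu_t=\sum_{n\ge1}t^n\rho_n,\qquad (n+1)\rho_{n+1}=\sum_{j=0}^nB(\rho_j,\rho_{n-j}).
\end{equation}
Since $0\le w\le2yy'$, each $\rho_n$ with $n\ge1$ is positive and rotation invariant, and has finite moments. Let $f_n$ be its total weight, and let $t_*$ be the radius of convergence of $f=\sum f_nt^n$. By positivity, the partial sums obey $\partial_t\rho\le B(\rho,\rho)$ for all $t\ge0$. Upper bounds that establish finiteness are applied to the partial sums first and then pass to the limit.

We say that a pair $(p,p')$ produces weight at $p+p'$ at rate $w$. Below, $c$ and $C$ are positive constants independent of $t$. We use three facts.

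(i) The angular mean of $w$ is $\bar w=1-J_0(2\sqrt{yy'})$. We have $J_0>-0.41$ everywhere and $J_0(z)<0.301$ for $z\ge2$. Together with the Taylor series of $J_0$, this gives
\begin{equation}\label{wb}
0.699\min(yy',1)\le\bar w\le\min(yy',\kappa),\qquad\kappa=1.41 .
\end{equation}

(ii) The reflection $p'\to-p'$ preserves $w$ and the measures, and exchanges the outgoing values $y_\pm=y+y'\pm p\cdot p'$. So at least half of the production lands at or beyond $y+y'$. For a convex (concave) $\varphi$, the mean of $\varphi(y_\pm)$ is at least (at most) $\varphi(y+y')$.

(iii) Integration over the Coulomb measure gives
\begin{equation}\label{ein}
\int\bar w\,d\rho_0(y')=\Ein(y)\equiv\int_0^y\frac{1-e^{-u}}{u}\,du\le\gamma_E+\ln(1+y),\qquad
\int y'\bar w\,d\rho_0(y')=1-e^{-y}.
\end{equation}

To find $\rho_1$, write $\rho_0=\int_0^1G_a\,da/a$, where $G_a$ is the Gaussian with radial density $e^{-y/a}/a$. A Gaussian integration gives
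\begin{equation}\label{rho1}
\frac{d\rho_1}{dy}=\int_0^1\!\!\int_0^1\frac{da\,db}{ab}\,\frac{e^{-y/(a+b)}}{a+b}\left[1-e^{-yab/(a+b)}\right].
\end{equation}
Thus $f_1=\iint da\,db/(1+ab)=\pi^2/12$. Since $f_2=\int\Ein\,d\rho_1$ and $\int\Ein\,dG_a=\ln(1+a)$,
\begin{align}
f_2&=\int_0^1\!\!\int_0^1\frac{da\,db}{ab}\left[\ln(1+a+b)-\frac1{1+ab}\ln\frac{(1+a)(1+b)}{1+ab}\right]\nonumber\\
&=\frac98\zeta(3)-\sum_{n\ge1}\frac1n\Big(\sum_{j\ge n}\frac{2^{-j}}{j}\Big)^2=0.851\ldots
\end{align}

\subsection{Bounds on the blow-up time}

\emph{Upper bound.} Using $1-e^{-u}\le u$ in Eq.~(\ref{rho1}), we find
\[
\rho_1(y\le1)\le\int_0^1\!\!\int_0^1da\,db\left[1-\Big(1+\frac1{a+b}\Big)e^{-1/(a+b)}\right]
=1-4\mathrm E_3(\tfrac12)+2\mathrm E_3(1)<0.333,
\]
where $\mathrm E_3$ is the exponential integral. Hence $\rho_1(y>1)>0.489$. Let $A=\nu_t(y>1)$. By (i)--(iii) and $\Ein(1)>0.796$,
\begin{equation}\label{ric}
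A'\ge0.489+0.796A+0.349A^2 .
\end{equation}
The three terms come from $\rho_0\rho_0$, $\rho_0\nu$ and $\nu\nu$ pairs. Since $A$ is finite for $t<t_*$,
\[
t_*\le\int_0^\infty\frac{dA}{0.489+0.796A+0.349A^2}<2.46 .
\]

\emph{Lower bound.} For $t\le1/2$, let $W=\int(1+y)^\sigma d\nu_t$ with $\sigma=1-2t$. The weight is concave, so by (ii) we may replace the outgoing $y$ by $y+y'$. The $\rho_0\rho_0$ pairs contribute at most $\pi^2/12+2\ln2<2.21$ to $W'$, and the $\nu\nu$ pairs at most $\kappa W^2$. For the mixed pairs we use
\[
(1+y+y')^\sigma\le(1+y)^\sigma\left[1+\frac{y'}{1+y}\right].
\]
Together with the derivative of the weight, they contribute at most
\[
2\int(1+y)^\sigma\left[\Ein(y)-\ln(1+y)+\frac{1-e^{-y}}{1+y}\right]d\nu_t\le(2\gamma_E+1)W .
\]
Therefore
\begin{equation}\label{W}
W'\le2.21+2.16W+1.41W^2\le(1.5+1.2W)^2 .
\end{equation}
The comparison solution starting from zero is finite until $t=1/1.8>1/2$. So $f(1/2)=W(1/2)$ is finite and $t_*\ge1/2$. The inequality is strict because $f$ diverges at $t_*$, as we show next.

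\subsection{Growth of the coupling and of its moments}

Let $Z=\nu_t(y\le1)$ and $S=\int_{y\le1}y\,d\rho$. Pairs with one member on each side of $y=1$ give $A'\ge0.699AS$.

By (ii), pairs with a member at $y>1$ feed $Z$ no faster than they feed $A$. A pair with $y,y'\le1$ feeds $Z$ at a mean rate of at most $yy'$ if $y+y'\le1$, and at most $yy'/2$ otherwise. In both cases this is at most $(y+y')/4$. Such $\nu\nu$ pairs therefore contribute at most $SZ/2$, and those involving $\rho_0$ at most $2S$. Hence
\[
Z'\le A'+\frac S2(Z+4)\le A'\left[1+\frac34\,\frac{Z+4}{A}\right].
\]
The ratio $(Z+4)/A$ decreases whenever it exceeds $4$, so it is bounded away from $t=0$. Since $f=Z+A$, Eq.~(\ref{ric}) gives
\begin{equation}\label{fgrow}
f'\ge c(1+f)^2,\qquad 0\le t<t_* .
\end{equation}

Now take $W$ with $\sigma=8-2t$, which lies in $[3,8]$. The terms odd in $p\cdot p'$ cancel in the mean over $y_\pm$, and $(p\cdot p')^2\le4yy'$. By Taylor's theorem, the mean of $(1+y_\pm)^\sigma$ is at most $(1+y)^\sigma[1+Cy'(1+y')^\sigma]$. In the mixed pairs, the term $\Ein(y)$ is again absorbed by the derivative of the weight. For $\nu\nu$ pairs we use $(1+y_\pm)^\sigma\le C[(1+y)^\sigma+(1+y')^\sigma]$. This gives $W'\le C(1+f)(1+W)$. By Eq.~(\ref{fgrow}), the moments $K_j=\int y^jd\nu_t$ then satisfy
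\begin{equation}\label{mom}
K_j\le C(1+f)^C,\qquad j\le3 .
\end{equation}

If $f$ stayed bounded as $t\to t_*$, so would $K_1$. We could then restart Eq.~(\ref{W}) at $t_*$, with $\sigma=1-2(t-t_*)$, and bound all partial sums slightly beyond $t_*$. This contradicts the definition of $t_*$. So $f\to\infty$, and Eq.~(\ref{bounds}) is proved.

\subsection{Dominance of the chiral channel}

Let $P=\nu_t/f$. All limits below are for $t\to t_*$. For $j\le2$, split $\int y^j\Ein(y)\,d\nu_t$ at $y$ equal to a large power of $1+f$ and use Eq.~(\ref{mom}). This shows that pairs involving $\rho_0$ contribute only $O((f+K_j)\ln f)$ to $K_j'$. In particular
\begin{equation}\label{fP}
f'=f^2\left[1-\iint J_0(|p||p'|)\,dP\,dP+o(1)\right]\le(\kappa+o(1))f^2 .
\end{equation}
We show in three steps that $P$ escapes to infinity.

\emph{No weight collects at the origin.} Consider production into $|p|<\eta$, with $\eta<1/4$. By Eq.~(\ref{wb}), pairs with both momenta below $\sqrt\eta$ contribute at most $\eta^2(1+f)^2$. In every other contributing pair both momenta exceed $\sqrt\eta/2$, and their relative angle is confined to a fraction at most $\sqrt\eta/2$ of the circle. These pairs contribute at most $\sqrt\eta\,(f+C_\eta)^2$. Dividing by Eq.~(\ref{fgrow}) and integrating gives $\limsup P(|p|<\eta)\le C\sqrt\eta$. Since $J_0$ decays at infinity,
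\begin{equation}\label{delta}
\delta(r)\equiv\limsup\ \sup_{|p|\ge r}\int|J_0(|p||p'|)|\,dP(p')\longrightarrow0\qquad\text{as }r\to\infty .
\end{equation}

\emph{A finite fraction escapes.} The function $(y-r^2/2)_+$ is convex and superadditive. By (ii), its integral $U>0$ against $\nu_t$ obeys $U'\ge2[1-\delta(r)-o(1)]fU$. Choose $r$ so that $2[1-\delta(r)]>\kappa$. Then Eq.~(\ref{fP}) gives $U/f\to\infty$, and hence $K_1/f\to\infty$ and $K_2/f\to\infty$.

Both moments are thus dominated by large $|p|$, where Eq.~(\ref{delta}) applies. The mean of $y_\pm^2$ is at most $y^2+y'^2+6yy'$, so
\[
K_1'\ge(2-o(1))fK_1,\qquad K_2'\le(2+o(1))fK_2+6\kappa K_1^2 .
\]
The ratio $\Lambda=fK_2/K_1^2$ then satisfies $\Lambda'\le f[6\kappa-(2-\kappa-o(1))\Lambda]$, and is bounded. The Paley-Zygmund inequality gives $P(y\ge K_1/2f)\ge1/(4\Lambda)$. Therefore
\[
z\equiv\sup_r\,\limsup P(|p|\le r)<1 .
\]

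\emph{All the weight escapes.} Take $r'\gg r$ and put $b=P(|p|\le r')$. Let $X\le\kappa b^2$ be the integral of $\bar w\,dP\,dP$ over pairs with both momenta at most $r'$. Any other pair reaches $|p|\le r$ only for a fraction at most $r/2r'$ of the relative angles. So
\[
\frac{d}{dt}\nu_t(|p|\le r)\le f^2\left[X+\frac r{r'}+o(1)\right],\qquad
f'\ge f^2\left[X+1-b^2-2\delta(r')-o(1)\right].
\]
Because $f\to\infty$, the upper limit of $P(|p|\le r)$ is at most that of the ratio of these two rates. Letting $r'\to\infty$ and then $r\to\infty$, we obtain
\[
z\le\frac{\kappa z^2}{\kappa z^2+1-z^2},\qquad\text{that is,}\qquad z(1-z)[1-(\kappa-1)z]\le0 .
\]
Since $z<1$ and $\kappa<2$, this forces $z=0$.

By Eq.~(\ref{delta}), the double integral in Eq.~(\ref{fP}) now tends to zero. Hence $(1/f)'\to-1$, which proves Eq.~(\ref{pole}).

\section{The crossed diagram in the two-loop Schwinger-Dyson equation}\label{twoloop}

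We check Eq.~(\ref{mass}) without separating soft and hard photons. We work in the gauge of Ref.~\cite{GMS99}, where the screened propagator seen by the LLL is $\delta_{ab}/(k^2+p^2+M_\gamma^2)$. Let $L=\ln(eH/m^2)\gg\ln(1/\alpha)$ and $t=\alpha L/2\pi$. The highest power of $L$ comes from $k\ll M_\gamma$, where the propagator is independent of $k$. The rainbow diagrams give $M/m=1+tV+t^2V^2$.

At zero external momentum, the crossed diagram contains
\[
\gamma_aG(k_1)\gamma_bG(k_1+k_2)\gamma_aG(k_2)\gamma_b,\qquad G(k)=\frac{m-i\gamma\cdot k}{k^2+m^2}.
\]
In two dimensions $\gamma_a\Gamma\gamma_a=0$ when $\Gamma$ is a product of an odd number of $\gamma$ matrices, and $\gamma_a\gamma_c\gamma_d\gamma_a=2\gamma_d\gamma_c$. Up to first order in $m$, only the mass insertion on the middle line survives:
\begin{equation}
\delta M_\times=4\alpha^2mV_\times\int\frac{d^2k_1\,d^2k_2}{(2\pi)^4}\,
\frac{k_1\cdot k_2}{(k_1^2+m^2)(k_2^2+m^2)[(k_1+k_2)^2+m^2]} .
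\end{equation}
Here $V_\times$ is the product of two integrals (\ref{V}) with the factor $\cos(p\wedge p')$ inserted. As $\alpha\to0$, $V^2-V_\times\to f_1=\pi^2/12$.

Write $2k_1\cdot k_2=(k_1+k_2)^2-k_1^2-k_2^2$. Each term cancels one denominator and leaves a product of two logarithmic integrals, equal to $(L/4\pi)^2$ at leading order. Thus $\delta M_\times=-\frac12mt^2V_\times$, and
\begin{equation}
\frac Mm=1+tV+\frac{t^2}{2}\left(V^2+\frac{\pi^2}{12}\right)+\cdots .
\end{equation}
This is exactly the expansion of Eq.~(\ref{mass}). At $tV\sim1$, the crossed diagram is half as large as the two-loop rainbow.

The same diagram appears in the second paper of Ref.~\cite{GMS99}, as Eq.~(45) of the arXiv version, and its Eq.~(43) estimates it to be linear in $L$. With $y_i=k_i^2/m^2$, the longitudinal part of that integral is
\[
\int\frac{dy_1\,dy_2}{(y_1+1)(y_2+1)}\left[\frac{y_1+y_2+1}{\sqrt{(y_1-y_2)^2+2(y_1+y_2)+1}}-1\right].
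\]
The region $\sqrt{y_1}\ll|y_2-y_1|\ll y_1$, where the middle fermion line is soft, gives $\int(dy_1/y_1)\,2\ln y_1\simeq L^2$. With the prefactor $\alpha^2/8\pi^2$ of that equation, this reproduces $|\delta M_\times|/m$. The estimate on which the truncation rests is therefore short by one power of $L$.

As a last check, we switch off the screening. Each photon then gives $\ell=\ln(eH/k^2)$ in place of $V$, and the same region yields
\[
\frac{\delta M_\times}{m}=-\left(\frac{\alpha}{2\pi}\right)^2\int_0^L\ell^2(L-\ell)\,d\ell=-\frac1{12}\left(\frac{\alpha L^2}{2\pi}\right)^2 .
\]
Adding this to the rainbow coefficient $5/24$ of Ref.~\cite{GS} gives $1/8$. That is the second-order coefficient of $\exp(\alpha L^2/4\pi)$, which follows from Eq.~(\ref{soft}) at $M_\gamma=0$. This exponential was first obtained by Loskutov and Skobelev \cite{LS} and was disputed in Ref.~\cite{GS}.

\end{document}
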